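\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\L{\Lambda}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\HW{{\rm HW}}

\title[Dwork's congruences modulo $p^{2s}$]{Dwork's congruences modulo $p^{2s}$ for ordinary Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a product of ordinary Laurent polynomials whose Newton polytope is reflexive, we construct a Frobenius lift for which Dwork's congruences hold modulo $p^{2s}$ instead of $p^s$. The prime $p$ is arbitrary and no symmetry is needed. We show that the exponent is optimal and that ordinarity cannot be omitted, and we determine the polytopes with one interior lattice point for which the generic polynomial has such a lift at all primes.
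\end{abstract}

\maketitle

\section{Congruences}

Fix a prime $p$ and write $[Q]_u$ for the coefficient of $x^u$ in a Laurent polynomial $Q(x_1,\dots,x_d)$. We call a nonzero $Q$ over $\Z_p$ \emph{ordinary} if its Hasse--Witt matrix $\HW(Q)=\bigl([Q^{p-1}]_{pa'-a}\bigr)_{a,a'}$ is invertible modulo $p$. Here $a,a'$ run over all lattice points of the Newton polytope of $Q$, the boundary included. Our main result is

\begin{theorem}\label{Th1}
Let $\L\in\Z_p[x_1^{\pm1},\dots,x_d^{\pm1}]$ have a Newton polytope $\Delta$ whose interior $\Delta^\circ$ contains the origin, and assume that
\begin{equation}\label{poly}
2\Delta^\circ\cap\Z^d\;\subset\;\Delta .
\end{equation}
Then there is a Laurent polynomial $\L^*\equiv\L \bmod p$, with coefficients in $\Z_p[[X]]$ and exponents in $\Delta$, such that the series
\[
f=\sum_{n\ge0}[\L^n]_0\,X^n,\qquad f^*=\sum_{n\ge0}[(\L^*)^n]_0\,X^{pn}
\]
and their partial sums $f_N$, $f^*_N$ over $0\le n<N$ satisfy, for all $m,s\ge1$,
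\begin{equation}\label{c1}
\frac{f}{f^*}\;\equiv\;\frac{f_{mp^s}}{f^*_{mp^{s-1}}}\mod p^{s+1}.
\end{equation}
If $\L$ is a product of one or more ordinary Laurent polynomials, then $\L^*$ can be chosen so that for all $m,s\ge1$
\begin{equation}\label{c2}
\frac{f}{f^*}\;\equiv\;\frac{f_{mp^s}}{f^*_{mp^{s-1}}}\mod p^{2s}.
\end{equation}
\end{theorem}

Every reflexive polytope satisfies~\eqref{poly}, being given by inequalities $\langle n,u\rangle\le1$ with $n\in\Z^d$. Ordinarity is a generic condition for every $p$ (Proposition~\ref{low}). It is automatic if the nonzero coefficients are units and the Newton polytope has no lattice points besides its vertices, since the matrix is then diagonal.

Congruences of this shape go back to Dwork~\cite{Dw}. Following the work of Samol and van Straten~\cite{SvS}, Mellit and Vlasenko~\cite{MV} proved them modulo $p^s$, with $\L^*=\L$ and $m=1$, whenever the origin is the only interior lattice point of $\Delta$. Beukers and Vlasenko~\cite{BV2} allowed any $m$ and any Frobenius lift $X^\sigma$ in place of $X^p$. For three symmetric families they conjectured that a particular $X^\sigma$, the \emph{excellent} lift, gives the modulus $p^{2s}$ \cite[Conjecture 7.5]{BV3}. Beukers~\cite{Be} obtained the case $m=s=1$ for a number of modular families. Pineda Montoya~\cite{PM} has recently proved the conjecture, as part of a theorem for odd $p$ on a class of series whose coefficients are explicit ratios of factorials. Theorem~\ref{Th1} requires neither symmetry nor a formula for the coefficients. In exchange, the lift is allowed to move all the coefficients of $\L$, whereas a lift of $X$ alone corresponds to $\L^*=(X^\sigma/X^p)\L$.

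One would like to have~\eqref{c2} under the hypothesis of~\cite{MV} alone. This is false, and~\eqref{poly} is exactly the condition that the polytope has to satisfy.

\begin{theorem}\label{Th2}
Let $\Delta$ be a lattice polytope whose only interior lattice point is the origin, and assume that $\A=\Delta\cap\Z^d$ generates $\Z^d$. Let $\L=\sum_{a\in\A}v_ax^a$ have indeterminate coefficients, and let $\O$ be the $p$-adic completion of the local ring $\Z[v]_{(p)}$. Consider Laurent polynomials $\L^*\equiv\sum v_a^px^a\bmod p$ with coefficients in $\O[[X]]$ and exponents in $\Delta$.
\begin{itemize}
\item[(i)] If~\eqref{poly} holds, then for every $p$ some $\L^*$ satisfies~\eqref{c2} for all $m,s\ge1$.
\item[(ii)] If~\eqref{poly} fails, then for all large $p$ no $\L^*$ satisfies~\eqref{c2} for $s=1$ and all $m$.
\end{itemize}
\end{theorem}

The assumption on $\A$ costs nothing, because $\Z^d$ can be replaced by the lattice that $\A$ generates. An example of (ii) is the simplex with vertices $e_1,e_2,e_3,(-1,-1,-2)$, where $(0,0,-1)$ violates~\eqref{poly}. The next result shows that the exponent $2s$ is optimal for every $s$, and that ordinarity cannot be dropped.

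\begin{theorem}\label{Th3}
Let $\L=x_1+x_2+1/(x_1x_2)$, and let $\L^*\equiv\L\bmod p$ have coefficients in $\Z_p[[X]]$ and exponents in the reflexive Newton polygon of $\L$.
\begin{itemize}
\item[(i)] For $p\equiv1\bmod 3$ the polynomial $\L$ is ordinary. If $\L^*$ satisfies~\eqref{c2} for all $m,s$, then for $m=2$ and every $s$ the congruence fails modulo $p^{2s+1}$.
\item[(ii)] For $p=5$ and $m=1$, congruence~\eqref{c2} fails for $s=1$ or for $s=2$.
\end{itemize}
\end{theorem}

We shall obtain Theorem~\ref{Th1} from a statement with indeterminate coefficients. Let $\Delta=\Delta_1+\dots+\Delta_l$ be a Minkowski sum of lattice polytopes such that $0\in\Delta^\circ$ and~\eqref{poly} holds. Put
\[
\A_i=\Delta_i\cap\Z^d,\qquad \L_i=\sum_{a\in\A_i}v_{i,a}x^a,\qquad \L=\L_1\cdots\L_l ,
\]
so that $f_N\in\Z[v,X]$. In Proposition~\ref{low} we define $h\in\Z[v,X]$ with $h(v,0)=\prod_i\det\HW(\L_i)$. Let $R_1$ and $R_2$ be the $p$-adic completions of $\Z[v,X,1/f_p]$ and $\Z[v,X,1/(f_ph)]$. A \emph{Frobenius lift} of either ring is an endomorphism congruent to $r\mapsto r^p$ modulo $p$. Any choice of images of the variables congruent to their $p$th powers defines one.

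\begin{lemma}\label{lem}
Let $c\in\{1,2\}$. There are a Frobenius lift $\sigma$ of $R_c$ with $\sigma(X)=X^p$ and a unit $\lambda\in R_c$ with the following property. For every $U=x^u\L_1^{n_1}\cdots\L_l^{n_l}$ with $u\in\Z^d$ and $n_i\ge0$, the polynomials $t_N=\sum_{r<N}[U^N\L^r]_0X^r$ satisfy
\begin{equation}\label{univ}
t_{mp^s}\;\equiv\;\lambda\,\sigma(t_{mp^{s-1}})\mod p^{2+c(s-1)}R_c\qquad(m,s\ge1).
\end{equation}
\end{lemma}

Sections~\ref{sec:op}--\ref{sec:sub} contain the proof of this lemma. Theorem~\ref{Th1} follows by taking $U=1$ and specializing $v$. We carry this out in Section~\ref{sec:proofs}, where Theorems~\ref{Th2} and~\ref{Th3} are also proved.

The strategy is modelled on~\cite{BV1,BV3}: one expands the Cartier operator in powers of $p$, splits off a submodule on which it is divisible by $p^2$, and chooses the lift so that the error lies in this submodule. Those papers use rational functions with poles along $X\L=1$, on which the truncations are functionals only modulo $p^s$. The new ingredient is a larger module, made of differential operators, on which the truncations are exact functionals and which takes account of the factors of $\L$.

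\medskip

We close this section with two applications of Lemma~\ref{lem}. The first identifies $\L^*$ in terms of the mirror map. Let $\L=\L_1\cdots\L_l$ be as in Theorem~\ref{Th1}, with ordinary factors, and let $\L_i^*$ be the specialization of $\sigma(\L_i)$ for $c=2$. Then $\L^*=\prod\L_i^*$ satisfies~\eqref{c2} and $\lambda$ becomes $f/f^*$ (see Section~\ref{sec:proofs}). If $a$ is a vertex of $\Delta_i$, then $v_{i,a}$ is a unit, because $v_{i,a}^{p-1}$ is the only nonzero entry in its column of $\HW(\L_i)$. Expanding the logarithm in the cone spanned by $\Delta_i-a$, put
\[
g_{i,a}=\sum_{n\ge1}\Bigl[\L^n\log\frac{\L_i}{v_{i,a}x^a}\Bigr]_0X^n,\qquad q_{i,a}=v_{i,a}\exp(g_{i,a}/f).
\]
Define $v^*_{i,a}$, $g^*_{i,a}$, $q^*_{i,a}$ in the same way from $\L_1^*,\dots,\L_l^*$ and $X^p$.

\begin{lemma}\label{mirror}
For every vertex $a$ of $\Delta_i$ one has $q^*_{i,a}=q_{i,a}^p$.
\end{lemma}
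\begin{proof}
Drop the indices $i,a$ and take $U=x^{-a}\L_i$ in~\eqref{univ}. Work modulo a fixed power of $X$ and let $N=p^s$ tend to $0$ in $\Z_p$. Each $[(U/v)^N\L^r]_0$ is a polynomial in $N$, and $v^*/v^p\equiv1\bmod p$. The two sides of~\eqref{univ} are therefore
\[
v^Nf\Bigl(1+N\frac gf+O(N^2)\Bigr)\quad\text{and}\quad
v^Nf\Bigl(1+\frac Np\Bigl(\log\frac{v^*}{v^p}+\frac{g^*}{f^*}\Bigr)+O(N^2)\Bigr).
\]
They agree modulo $N^2$, so $\log(v^*/v^p)+g^*/f^*=pg/f$. At $X=0$ the number $v^*/v^p$ has logarithm $0$, and it is $1$ modulo $p^2$ by the case $m=s=1$ of~\eqref{univ}. Hence it equals $1$, and we may exponentiate formally.
\end{proof}

\begin{corollary}\label{onevar}
Assume in addition that all points of $\A_i$ are vertices of $\Delta_i$, that $\L_i=\sum_{a\in\A_i}x^a$ and that $[\L]_0\ne0$. Suppose that $g_{i,a}=g_i+\langle\gamma,a\rangle$ for all $i,a$, with $g_i\in X\Q[[X]]$ and $\gamma\in(X\Q[[X]])^d$. Put $q=X\exp(\sum g_i/f)$ and define $X^\sigma$ by $q(X^\sigma)=q(X)^p$. Then $X^\sigma\in X^p(1+p\Z_p[[X]])$ and
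\begin{equation}\label{c3}
\frac{f(X)}{f(X^\sigma)}\;\equiv\;\frac{f_{mp^s}(X)}{f_{mp^{s-1}}(X^\sigma)}\mod p^{2s}\qquad(m,s\ge1).
\end{equation}
\end{corollary}
\begin{proof}
The equations $v^*_{i,a}=q_{i,a}^p\exp(-g^*_{i,a}/f^*)$ determine the series $v^*_{i,a}$ recursively in powers of $X$. For $g\in X\Q[[X]]$ write $E(g)=\exp\bigl(p\,(g/f)(X)-(g/f)(X^\sigma)\bigr)$, so that $X^p\prod E(g_i)=X^\sigma$. The choice $v^*_{i,a}=E(g_{i,a})$ multiplies $\L_i$ by $E(g_i)$ and each variable $x_j$ by $E(\gamma_j)$. It thus gives $f_N^*=f_N(X^\sigma)$ and $g^*_{i,a}=g_{i,a}(X^\sigma)$, so it solves the equations, and~\eqref{c2} becomes~\eqref{c3}. Finally, choose $a_i\in\A_i$ with $\sum a_i=0$. Then $X^\sigma/X^p=\prod v^*_{i,a_i}\in1+p\Z_p[[X]]$.
\end{proof}

By symmetry the corollary applies, with $\gamma=0$, to
\[
\frac{(1+x_1+\dots+x_d)^{d+1}}{x_1\cdots x_d},\qquad\prod_j\frac{(1+x_j)^2}{x_j},\qquad\Bigl(\sum_j (x_j+x_j^{-1})\Bigr)^2,
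\]
the last one on the lattice of vectors with even coordinate sum. These are the families of \cite[Conjecture 7.5]{BV3}, so we recover the formal congruences of \cite[Corollary B]{PM} and extend them to $p=2$.

The example treated in~\cite{MV} is the product of $\L_1=1+x_1$, $\L_2=1+x_2$ and $\L_3=(1+x_1+x_2)/(x_1x_2)$, whose constant terms are the Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k$. Taking the constant term in $x_2$ first, we find for $\epsilon=0,1$
\begin{align*}
\bigl[\L^n(1+x_1)^Nx_1^{-\epsilon N}\bigr]_0&=\sum_k\binom nk^2\binom{n+k+N}{n+\epsilon N},\\
\bigl[\L^n(1+x_1+x_2)^Nx_1^{-\epsilon N}\bigr]_0&=\sum_k\binom nk\binom{n+N}{n-k}\binom{n+k+N}{n+\epsilon N}.
\end{align*}
These are polynomials in $N$, and their derivatives at $N=0$ are the coefficients of the $g_{i,a}$. In both lines, passing from $\epsilon=0$ to $\epsilon=1$ changes the derivative by $\sum_k\binom nk^2\binom{n+k}k(H_k-H_n)$, where $H_k$ is the $k$th harmonic number. Together with the symmetry $x_1\leftrightarrow x_2$ this verifies the hypothesis of Corollary~\ref{onevar}. So the Ap\'ery series satisfies~\eqref{c3} for every prime, with
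\[
q=X\exp\Bigl(\frac1f\sum_{n,k}\binom nk^2\binom{n+k}k(3H_{n+k}-2H_k-H_n)X^n\Bigr)=X+5X^2+\cdots.
\]
For this series the case $m=s=1$ is reported in~\cite{Be} as an experimental observation.

The second application concerns the unit root $\lim f_{p^s}/f_{p^{s-1}}$ discussed in~\cite{MV}. At a suitable lift of the coefficients the $s$th quotient gives $2s$ digits of it. Fixed points of excellent lifts in one variable are used in a similar way in~\cite{Be,Fu}.

\begin{corollary}
In the setting of Lemma~\ref{lem}, every $\F_p$-point $(v,X)$ with $f_ph\ne0$ has a lift to $\Z_p$ at which $f_{mp^s}\equiv\omega f_{mp^{s-1}}\bmod p^{2s}$ for some $\omega\in\Z_p^\times$ and all $m,s\ge1$.
\end{corollary}
\begin{proof}
Since $\sigma(X)=X^p$ and $\sigma(v_{i,a})\in v_{i,a}^p+pR_2$, the map induced by $\sigma$ on the set of lifts is a contraction. Evaluate~\eqref{univ} with $U=1$ at its fixed point.
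\end{proof}

\section{Differential operators}\label{sec:op}

Until the end of Section~\ref{sec:sub} we are in the setting of Lemma~\ref{lem}. The letter $R$ stands for $R_1$, and also for $R_2$ once $h$ has been defined. Both rings are $p$-torsion free. For $k\in\Z_{\ge0}^l$ we put $|k|=\sum k_i$ and $k!=\prod k_i!$, and we let $L_k$ be the $R$-module of Laurent polynomials supported in $k_1\Delta_1+\dots+k_l\Delta_l+\Delta^\circ$.

\begin{proposition}\label{points}
The origin is the only lattice point of $\Delta^\circ$, and the set of lattice points of $\Delta_i+\Delta^\circ$ is $\A_i$.
\end{proposition}
\begin{proof}
Suppose $u\ne0$ is a lattice point of $\Delta^\circ$, and take the largest integer $n$ with $nu\in\Delta$. Then $(n+1)u\in\Delta+\Delta^\circ=2\Delta^\circ$, contrary to~\eqref{poly}.

Now let $u$ be a lattice point of $\Delta_i+\Delta^\circ$ and put $\Delta'=\sum_{j\ne i}\Delta_j$. The lattice polytope $u+\Delta'$ lies in $2\Delta^\circ$, hence in $\Delta=\Delta_i+\Delta'$ by~\eqref{poly}. Comparing maxima of linear forms gives $u\in\Delta_i$. The reverse inclusion is clear.
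\end{proof}

The Cartier operator $\C(Q)=\sum_u[Q]_{pu}x^u$ preserves constant terms and satisfies $\C(Q_1(x^p)Q_2)=Q_1\,\C(Q_2)$. Take new variables $y=(y_1,\dots,y_l)$ and put
\[
w=\sum_{r=0}^{p-1}(Xy_1\cdots y_l)^r,\qquad W=\sum_{r=0}^{p-1}(X\L)^r .
\]
As $W$ is supported in $p\Delta^\circ$, Proposition~\ref{points} shows that $\C(W)=f_p$ and that $\C(W\L_i^p)$ is supported in $\Delta_i$. The latter is congruent to $f_p\sum_a v_{i,a}^px^a$ modulo $p$. Hence there is a Frobenius lift $\tau$ of $R$ with
\[
\tau(X)=X^p,\qquad\L_i^\tau=\C(W\L_i^p)/f_p ,
\]
where the superscript means that $\tau$ is applied to the coefficients. This is our first approximation to $\sigma$. The Laurent polynomial $G_i=(\L_i^p-\L_i^\tau(x^p))/p$ has coefficients in $\Z[v,X,1/f_p]$, is supported in $p\Delta_i$, and satisfies
\begin{equation}\label{WG}
\C(WG_i)=0.
\end{equation}

Write $\partial_i=\partial/\partial y_i$. Let $\P$ consist of those $P\in R[1/p][x^{\pm1},y]$ for which all $(\partial^kP)(x,\L_1,\dots,\L_l)$ have coefficients in $R$. By the Leibniz rule $\P$ is a ring. It contains $R[x^{\pm1},y]$ and the elements
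\[
Z_i=(y_i^p-\L_i^\tau(x^p))/p .
\]

\begin{definition}
Let $M$ be the $R$-module of all formal sums $D=\sum_kD_k\partial^k$, possibly infinite, with $D_k\in L_k$. For $D\in M$ and $P\in\P$ put
\[
D\langle P\rangle=\sum_kD_k\cdot(\partial^kP)(x,\L_1,\dots,\L_l),\qquad\mu_D(P)=\C\bigl(D\langle wP\rangle\bigr),
\]
which are elements of $R[x^{\pm1}]$, and
\[
\Phi D=\sum_k\frac{p^{|k|}}{k!}\,\mu_D(Z^k)\,\partial^k .
\]
\end{definition}

A superscript $(j)$ will mean that $\tau^j$ has been applied to $X$, $\L_i$ and $\L_i^\tau$ throughout a construction, as in $D\langle P\rangle^{(j)}$ and $\Phi^{(j)}$. The module $M$ does not change, and all the maps are $R$-linear. Propositions~\ref{phi} and~\ref{high} below hold for the twisted data with the same proofs.

\begin{proposition}\label{phi}
The operator $\Phi$ maps $M$ to $M$, and for every $P\in R[x^{\pm1},y]$
\[
\C\bigl(D\langle w\,P(x^p,y^p)\rangle\bigr)=(\Phi D)\langle P\rangle^{(1)} .
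\]
\end{proposition}
\begin{proof}
The numbers $p^{|k|}/k!$ lie in $\Z_p$. For every $n\in\Z_{\ge0}^l$ we have $D\langle y^n\rangle\in L_n$. Expanding $wZ^k$ in powers of $y$, we see that $D\langle wZ^k\rangle$ is supported in
\[
p\sum k_i\Delta_i+(p-1)\Delta+\Delta^\circ=p\Bigl(\sum k_i\Delta_i+\Delta^\circ\Bigr).
\]
Hence $\mu_D(Z^k)\in L_k$. For the identity, apply $\mu_D$ to Taylor's formula
\[
P(x^p,y^p)=\sum_k\frac{p^{|k|}}{k!}\,Z^k\cdot(\partial^kP)\bigl(x^p,\L_1^\tau(x^p),\dots,\L_l^\tau(x^p)\bigr),
\]
noting that the last factor is a Laurent polynomial in $x^p$.
\end{proof}

We write $M=M_{<c}\oplus M_{\ge c}$ according to the order $|k|$. By Proposition~\ref{points}, $M_{<1}=R$, and $M_{<2}$ has the basis consisting of $1$ and the $x^a\partial_i$ with $a\in\A_i$.

\begin{proposition}\label{low}
The determinant of the endomorphism $D\mapsto\mu_D(1)+\sum_i\mu_D(Z_i)\partial_i$ of $M_{<2}$ has the form $h/f_p^n$, where $h\in\Z[v,X]$ and
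\[
h(v,0)=\prod_i\det\HW(\L_i)\not\equiv0\mod p.
\]
\end{proposition}
\begin{proof}
The matrix has entries in $\Z[v,X,1/f_p]$, and $1$ is sent to $f_p$ by~\eqref{WG}. At $X=0$ we have $w=f_p=1$, so for $D=x^a\partial_j$ the polynomial $\mu_D(Z_i)$ becomes $\C(x^a\L_i^{p-1})$ if $i=j$ and $0$ otherwise. This gives the formula for $h(v,0)$.

The nonvanishing is known (see \cite{AS} and \cite[\S5]{BV2}), and here is a short proof. Give $v_{i,a}$ the weight $\|a\|^2$. A monomial in the entry $(a,a')$ of $\HW(\L_i)$ exhibits $a'$ as the average of $a$ and $p-1$ further points. By strict convexity its weight is at least $p\|a'\|^2-\|a\|^2$, with equality only if all these points coincide. So the part of lowest weight in $\det\HW(\L_i)$ is $\prod_av_{i,a}^{p-1}$.
\end{proof}

\section{Terms of higher order}\label{sec:high}

For odd $p$ the terms of order at least $2$ in $\Phi D$ are divisible by $p^2$. For $p=2$ this is true only after a correction. Define $\delta\in M_{\ge2}$ by
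\[
\delta=0\quad(p\text{ odd}),\qquad\delta=\sum_{i=1}^l\;\sum_{n=1,2,4,8,\dots}G_i^n\,\partial_i^{2n}\quad(p=2).
\]

\begin{proposition}\label{high}
There is an $R$-linear map $\Psi:M\to M_{\ge2}$ such that
\begin{itemize}
\item[(i)] $\Phi D=\mu_D(1)\,(1+2\delta^{(1)})+p\sum_i\mu_D(Z_i)\partial_i+p^2\,\Psi D$ for all $D\in M$;
\item[(ii)] $\mu_\delta(1)$, $\mu_\delta(Z_i)$ and $\Psi\delta$ are divisible by $p$;
\item[(iii)] $\delta\langle P\rangle$ is divisible by $p$ for all $P\in R[x^{\pm1},y]$.
\end{itemize}
\end{proposition}
\begin{proof}
For odd $p$ and $|k|\ge2$ the valuation of $p^{|k|}/k!$ is at least $(|k|+1)/2>1$, and there is nothing more to prove.

Let $p=2$. The polynomial $\Gamma_i=G_i^\tau(x^2)$ is congruent to $G_i^2$ modulo $2$. Put $Y_i=(Z_i^2-\Gamma_i)/2$. Its successive derivatives in $y_i$ are
\[
y_iZ_i,\qquad Z_i+y_i^2,\qquad3y_i,\qquad3,
\]
so $Y_i\in\P$. If $n$ is a power of $2$, then $\partial_i^{2n}$ is a derivation of $\P/2\P$ which kills the image of $R[x^{\pm1},y]$. This proves (iii) and shows that $\delta\langle wP\rangle\equiv W\delta\langle P\rangle\bmod 2$ for $P\in\P$. Moreover, modulo $2$,
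\[
\delta\langle1\rangle=0,\qquad\delta\langle Z_i\rangle=G_i,\qquad\delta\langle Z_iZ_j\rangle\equiv2G_iG_j\equiv0,
\]
\[
\delta\langle Y_i\rangle=G_i(G_i+\L_i^2)+3G_i^2\equiv G_i\,\L_i^\tau(x^2).
\]
Let $\mathcal N\subset\P$ be the $R[x^{\pm2}]$-module generated by $2\P$ and all the elements $1$, $Z_i$, $Z_iZ_j$, $Y_i$. By~\eqref{WG} and these formulas, $\mu_\delta$ vanishes on $\mathcal N$ modulo $2$.

Formula (i) forces the coefficient of $\partial^k$ in $\Psi D$, for $|k|\ge2$, to be $\mu_D(V_k)$ for a polynomial $V_k$ independent of $D$. Both (i) and (ii) follow if $V_k\in\mathcal N$. Write $2^{|k|}/k!=2^\nu\varepsilon$ with $\varepsilon\in\Z_2^\times$. By Legendre's formula, $\nu$ is the total number of ones in the binary expansions of $k_1,\dots,k_l$.

If $\nu\ge3$, then $V_k=2^{\nu-2}\varepsilon Z^k\in2\P$.

If $\nu=2$, then $V_k=\varepsilon Z_i^nZ_j^{n'}$ with $n,n'$ powers of $2$. This lies in $\mathcal N$ because $Z_i^2\equiv\Gamma_i\bmod2\P$.

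If $\nu=1$, then $Z^k=Z_i^{2n}$ with $n$ a power of $2$, and
\[
V_k=\frac{\varepsilon(\Gamma_i+2Y_i)^n-\Gamma_i^n}2\equiv\frac{\varepsilon-1}2\,\Gamma_i^n+\varepsilon n\,\Gamma_i^{n-1}Y_i\mod2\P .
\]
This lies in $\mathcal N$ as well.
\end{proof}

\section{Contracted submodules}\label{sec:sub}

Fix $c\in\{1,2\}$ and let $R=R_c$. The following is the analogue for $M$ of the splitting in \cite[Theorem 4.2]{BV3}.

\begin{proposition}\label{split}
There are $R$-linear maps $\pi_j:M\to M_{<c}$, $j\ge0$, with kernels $F_j$, such that
\begin{itemize}
\item[(i)] $\pi_j(D)\equiv D\bmod p$ for $D\in M_{<c}$, and $\pi_j(\delta^{(j)})\equiv0\bmod p$;
\item[(ii)] $\Phi^{(j)}F_j\subset p^cF_{j+1}$;
\item[(iii)] $\Phi^{(j)}D\in p^{c+1}F_{j+1}$ whenever $D\in F_j\cap(R\delta^{(j)}+pM)$.
\end{itemize}
\end{proposition}
\begin{proof}
The automorphism $T_j(D)=D+2D_0\delta^{(j)}$ of $M$ is the identity modulo $p$ and fixes $M_{\ge1}$. Let $\Pi$ be the endomorphism of $M_{<c}$ that multiplies the terms of order $n$ by $p^n$. By Proposition~\ref{high}(i), with respect to $M=M_{<c}\oplus M_{\ge c}$ we have
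\[
T_{j+1}^{-1}\,\Phi^{(j)}\,T_j=\begin{pmatrix}\Pi A_j&\Pi B_j\\p^cC_j&p^cE_j\end{pmatrix}
\]
for some $R$-linear maps $A_j,B_j,C_j,E_j$. Modulo $p$, the determinant of $A_j$ is $\tau^j(f_p)$ if $c=1$, and $\tau^j(h/f_p^n)$ if $c=2$ by Proposition~\ref{low}. So $A_j$ is invertible. By Proposition~\ref{high}(ii), $B_j\delta^{(j)}$ and $E_j\delta^{(j)}$ are divisible by $p$.

Consider the equations
\begin{equation}\label{kappa}
\kappa_j=A_j^{-1}\bigl(p^c\,\Pi^{-1}\kappa_{j+1}(C_j\kappa_j+E_j)-B_j\bigr),\qquad j\ge0,
\end{equation}
for a sequence of $R$-linear maps $\kappa_j:M_{\ge c}\to M_{<c}$. The module of all such sequences is $p$-adically complete. Since $p^c\Pi^{-1}$ is divisible by $p$, the right-hand side is a contraction, and a solution exists. It satisfies $\kappa_j\delta^{(j)}\equiv-A_j^{-1}B_j\delta^{(j)}\equiv0\bmod p$.

For $D=T_j(D'+z)$ with $D'\in M_{<c}$ and $z\in M_{\ge c}$, put $\pi_j(D)=D'-\kappa_jz$. Then (i) holds, and $F_j$ consists of the elements $D=T_j(\kappa_jz+z)$. For such an element~\eqref{kappa} gives
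\[
\Phi^{(j)}D=p^c\,T_{j+1}(\kappa_{j+1}z'+z'),\qquad z'=(C_j\kappa_j+E_j)z,
\]
which proves (ii). Under the assumption of (iii), $z$ is a multiple of $\delta^{(j)}$ modulo $p$, so $z'$ is divisible by $p$.
\end{proof}

It remains to adjust $\tau$ so that the error in~\eqref{univ} comes from $F_1$.

\begin{proof}[Proof of Lemma~\ref{lem}]
Let $\eta=\eta_0+\sum_i\eta_i\partial_i\in M_{<c}$, so that $\eta_1=\dots=\eta_l=0$ if $c=1$. By Proposition~\ref{points} each $\eta_i$ with $i\ge1$ is supported in $\Delta_i$. We may therefore define a unit $\lambda$, a Frobenius lift $\sigma$ with $\sigma(X)=X^p$, and an element $S(\eta)\in M$ by
\[
\lambda=f_p+p^2\eta_0,\qquad\L_i^\sigma=\L_i^\tau+\frac{p^2\eta_i}\lambda,\qquad
S(\eta)=\lambda\sum_k\frac1{k!}\prod_{i=1}^l\Bigl(\frac{p^2\eta_i}\lambda\Bigr)^{k_i}\partial^k .
\]
By Taylor's formula, for $P\in R[x^{\pm1},y]$,
\begin{equation}\label{shift}
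S(\eta)\langle P\rangle^{(1)}=\lambda\,P(x,\L_1^\sigma,\dots,\L_l^\sigma).
\end{equation}
For $|k|\ge2$ the valuation of $p^{2|k|}/k!$ is at least $|k|+1\ge3$. Hence $S(\eta)=f_p+p^2\eta+p^3S'(\eta)$, where the coefficients of $S'(\eta)$ are polynomials over $\Z_p$ in $\eta_1,\dots,\eta_l$ and $1/\lambda$. Proposition~\ref{high}(i) and~\eqref{WG} now give
\[
\xi:=\Phi(1)-S(\eta)=2f_p\,\delta^{(1)}+p^2\bigl(\Psi(1)-\eta-pS'(\eta)\bigr).
\]
By Proposition~\ref{split}(i) the element $\beta=p^{-2}\pi_1(2f_p\delta^{(1)})+\pi_1\Psi(1)$ lies in $M_{<c}$. The condition $\pi_1(\xi)=0$ reads
\[
\eta=\beta+(\eta-\pi_1\eta)-p\,\pi_1S'(\eta),
\]
and the right-hand side is a contraction of $M_{<c}$. We take for $\eta$ its fixed point. Then
\begin{equation}\label{xi}
\xi/p\;\in\;F_1\cap(R\delta^{(1)}+pM).
\end{equation}

Given $U$ as in the lemma, put
\[
P_N^{(j)}=(x^uy_1^{n_1}\cdots y_l^{n_l})^N\sum_{r<N}(X^{p^j}y_1\cdots y_l)^r,\qquad\rho_N^{(j)}(D)=\bigl[D\langle P_N^{(j)}\rangle^{(j)}\bigr]_0 .
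\]
We have $P^{(j)}_{pN}=w^{(j)}P_N^{(j+1)}(x^p,y^p)$, so Proposition~\ref{phi} gives the exact relation $\rho^{(j)}_{pN}=\rho^{(j+1)}_N\circ\Phi^{(j)}$. Also $\rho^{(0)}_N(1)=t_N$, and $\rho_N^{(1)}(S(\eta))=\lambda\sigma(t_N)$ by~\eqref{shift}. Therefore
\[
t_{mp^s}-\lambda\,\sigma(t_{mp^{s-1}})=\rho^{(1)}_{mp^{s-1}}(\xi)=\rho_m^{(s)}\bigl(\Phi^{(s-1)}\cdots\Phi^{(1)}\xi\bigr).
\]
For $s=1$ this is divisible by $p^2$, by~\eqref{xi} and Proposition~\ref{high}(iii). For $s\ge2$ we apply Proposition~\ref{split}(iii) to $\xi/p$ and then Proposition~\ref{split}(ii) another $s-2$ times. This yields the factor $p\cdot p^{c+1}\cdot p^{c(s-2)}=p^{2+c(s-1)}$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{Th1}]
For~\eqref{c1} take $l=c=1$. For~\eqref{c2} take $c=2$ and let the $\Delta_i$ be the Newton polytopes of the ordinary factors. Specialize $v$ to the coefficients of the factors. Then $f_p$, and $h$ if $c=2$, become polynomials in $X$ whose constant terms are units. So the specialization extends to a homomorphism $R_c\to\Z_p[[X]]$.

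Let $\L^*$ be the image of $\L^\sigma$. It is congruent to $\L$ modulo $p$, and Lemma~\ref{lem} with $U=1$ gives
\[
f_{mp^s}\equiv\lambda f^*_{mp^{s-1}}\mod p^{2+c(s-1)}.
\]
Letting $s\to\infty$ in each coefficient, we get $f=\lambda f^*$. It remains to divide by $f^*_{mp^{s-1}}$, which has constant term $1$.
\end{proof}

For Theorem~\ref{Th2} we need a fact in characteristic zero. The second half of its proof is the argument used by Kouchnirenko~\cite{Ko} and Batyrev~\cite{Ba} for Jacobian rings.

\begin{proposition}\label{jac}
Let $\L$ be as in Theorem~\ref{Th2}. If $Q\in\Q(v)[x^{\pm1}]$ is supported in $2\Delta^\circ$ and $[Q\L^n]_0=0$ for all $n\ge0$, then $Q$ is supported in $\Delta$.
\end{proposition}
\begin{proof}
We may assume that $Q$ is polynomial and homogeneous in $v$. Put $z_a=v_ax^a$ and write $Q=\sum_bx^bQ_b(z)$ with homogeneous $Q_b\in\Q[z]$. Let $\widetilde Q_b(k)$ be obtained from $Q_b(k)$ by replacing each power $k_a^j$ by $k_a(k_a-1)\cdots(k_a-j+1)$. The coefficient of $v^k$ in $[Q\exp\L]_0=0$ is $\widetilde Q_b(k)/k!$, where $b=-\sum k_aa$. So $\widetilde Q_b$ vanishes at all $k\in\Z_{\ge0}^{\A}$ with $\sum k_aa=-b$.

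Since $\A$ generates $\Z^d$, this equation has a solution $k^0\in\Z^{\A}$. If $\sum r_aa=0$ with positive integers $r_a$, then $\widetilde Q_b(k^0+nr)=0$ for all large $n$, whence $Q_b(r)=0$. As $0\in\Delta^\circ$, such $r$ are Zariski dense in the space of all linear relations among the points of $\A$. Hence every $Q_b(z)$, and with them $Q$, lies in the ideal generated by the forms $\sum_aa_iz_a=\theta_i\L$, where $\theta_i=x_i\,\partial/\partial x_i$. Write $Q=\sum_iK_i\,\theta_i\L$ with Laurent polynomials $K_i$.

Let $\mathcal S$ be the $\Q(v)$-algebra spanned by the monomials $t^nx^b$ with $b\in n\Delta$, graded by $n$. Let $I$ be the ideal spanned by those with $n\ge1$ and $b\in n\Delta^\circ$. By the theorems of Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{BH}, $\mathcal S$ is Cohen--Macaulay of dimension $d+1$ with canonical module $I$. In particular every homogeneous system of parameters is a regular sequence on $I$.

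We claim that $t\theta_1\L,\dots,t\theta_d\L,t$ is such a system. A common zero on $\operatorname{Proj}\mathcal S$ would lie in the torus orbit of a proper face $\Theta$. The part $\L_\Theta$ of $\L$ supported on $\Theta$ is a linear combination of the $\theta_i\L_\Theta$, because $\Theta$ lies in a hyperplane that misses the origin. So the generic hypersurface $\L_\Theta=0$ would have a singular point in the torus, contrary to Bertini's theorem.

For large $n$ we have $t^{n+1}K_i\in I$, so $t^n\cdot t^2Q\in\sum_i(t\theta_i\L)I$. By regularity $t^2Q\in\sum_i(t\theta_i\L)I$. The part of $I$ of degree $1$ is spanned by $t$. Thus $Q$ is a $\Q(v)$-linear combination of the $\theta_i\L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
(i) Take $l=1$. By Proposition~\ref{low}, $h(v,0)$ is a unit of $\O$. So $R_2$ maps to $\O[[X]]$, and we conclude as in the proof of Theorem~\ref{Th1}.

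(ii) Fix a lattice point $u\in2\Delta^\circ\setminus\Delta$. By Proposition~\ref{jac} and linear algebra there are $\phi,\phi_0,\dots,\phi_e\in\Z[v]$ with $\phi\ne0$ such that
\begin{equation}\label{lin}
\phi\,[Q]_u=\sum_{n=0}^e\phi_n\,[Q\L^n]_0
\end{equation}
for all $Q$ supported in $2\Delta^\circ$. This is a polynomial identity in $v$ and the coefficients of $Q$. Let $p>e+1$ be a prime not dividing $\phi$, and suppose that $\L^*$ satisfies~\eqref{c2} for $s=1$ and all $m$.

The case $m=1$ gives $f/f^*\equiv f_p$, so $f_{mp}\equiv f_pf_m^*\bmod p^2$ for all $m$. Let $W=\sum_{r<p}(X\L)^r$; we still have $\C(W)=f_p$. Subtracting consecutive congruences gives $[W\L^{pm}]_0\equiv f_p[(\L^*)^m]_0\bmod p^2$. Write $\L^p=\L^*(x^p)+pG$ and put $Q=\C(WG)$, which is supported in $2\Delta^\circ$. By the binomial theorem
\[
[W\L^{pm}]_0\equiv f_p\,[(\L^*)^m]_0+pm\,[Q(\L^*)^{m-1}]_0\mod p^2 .
\]
Hence $[Q(\L^*)^n]_0\equiv0\bmod p$ for $n\le e$. Identity~\eqref{lin} with $v_a^p$ in place of $v_a$ now shows that $[Q]_u\equiv0\bmod p$. Since $pQ=\C(W\L^p)-f_p\L^*$ and $u\notin\Delta$, this means that
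\begin{equation}\label{contra}
[W\L^p]_{pu}\equiv0\mod p^2 .
\end{equation}

On the other hand, $u=\sum r_aa$ with real $r_a>0$ and $1<\sum r_a<2$. Each $r_a$ is less than $1$, for otherwise $u-a\in\Delta^\circ$ and so $u=a$. Because $\A$ generates $\Z^d$, there is $k\in\Z^{\A}$ with $\sum k_aa=pu$ whose distance from $pr$ is bounded independently of $p$. For large $p$ we then have $0\le k_a<p$ and $p\le|k|<2p$. The coefficient of $v^kX^{|k|-p}$ in $[W\L^p]_{pu}$ is $|k|!/k!$, which has valuation $1$. This contradicts~\eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
Put $b_n=[\L^n]_0$, so that $b_{3k}=(3k)!/k!^3$ and $b_n=0$ for $3\nmid n$. Let $\alpha\in p\Z_p[[X]]$ be the constant term of $\L^*$ and $\zeta\in1+p\Z_p[[X]]$ the product of its other three coefficients. Then
\[
b_n^*:=[(\L^*)^n]_0=\sum_{j\equiv n\ (3)}\binom nj\,b_{n-j}\,\zeta^{(n-j)/3}\alpha^j .
\]
With $N=mp^s$, congruence~\eqref{c2} modulo any $p^e$ is equivalent to $(f-f_N)/f\equiv(f^*-f^*_{N/p})/f^*$. For $p\ge3$ it therefore implies
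\begin{equation}\label{three}
b_N+b_{N+1}X+b_{N+2}X^2\equiv b^*_{N/p}\mod(p^e,X^3).
\end{equation}

(i) Since $p\equiv1\bmod3$, Legendre's formula shows that $b_{p^s-1}$ is a unit and that $b_{2p^s+1}$ has valuation exactly $2s$. In particular $\det\HW(\L)=b_{p-1}$ is a unit. For $n=p^{s-1}$ the term $j=1$ of $b_n^*$ is $n\alpha$ times a unit. The other terms are divisible by $pn\alpha$, since $\binom nj\alpha^j=n\alpha\binom{n-1}{j-1}\alpha^{j-1}/j$. So~\eqref{three} with $N=p^s$, $e=2s$ and $X=0$ gives $\alpha(0)\equiv0\bmod p^{s+1}$ for all $s$, that is, $\alpha(0)=0$.

For $N=2p^s$ the series $b^*_{N/p}$ is divisible by $\alpha^2$, hence by $X^2$. Thus~\eqref{three} forces $b_{N+1}\equiv0\bmod p^e$, and $e\le2s$.

(ii) Suppose that both congruences hold. For $N=5$, \eqref{three} gives $\alpha\equiv90X\bmod(5^2,X^3)$. Then
\[
b_5^*=60\zeta\alpha^2+\alpha^5\equiv60\cdot90^2X^2\equiv375X^2\mod(5^4,X^3).
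\]
For $N=25$ the left-hand side of~\eqref{three} is $b_{27}X^2$, and $b_{27}=227873431500\equiv250\bmod5^4$. This is a contradiction.
\end{proof}

\end{document}
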